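\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\myparagraph}[1]{\medskip{\it #1} -- }
\newcommand{\statement}[1]{\smallskip\noindent{\bf #1.}\ }
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sdot}{\boldsymbol{\sigma}_i\cdot\boldsymbol{\sigma}_j}
\newcommand{\gH}{g_{\text{H}}}
\newcommand{\wH}{w_{\text{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entropy at the double-occupancy minimum of the half-filled Hubbard model:\\
dimension-independent bounds and exact strong-coupling asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the double occupancy of the half-filled Hubbard model at strong coupling is smallest at an entropy per particle $s^*$ close to $\ln 2$. On hypercubic lattices with coordination number $Z=2d$, the deviation vanishes with $\sqrt{Z}\,t/U$ at a rate independent of both system size and dimension. At fixed $Z$, on any regular bipartite lattice, the global minimum is unique and lies at $s^*\simeq\ln 2-3Z(t/U)^4(L^2-2L-2)$, where $L=\ln[U^4/(6Zt^4)]$. Its rescaled shape is the same on all these lattices. The kinetic energy has a local maximum on the opposite side of $\ln 2$. Spin correlations at distance $r$ set in as $(\ln 2-s)^{r/2}$, with explicit amplitudes. For next-nearest neighbors the slope is $2$ in $d=1$ and $4/d$ in $d\ge2$, which accounts for a coincidence seen in numerical data.
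\end{abstract}

\maketitle

Ultracold fermions on optical lattices realize the Hubbard model
\begin{equation}\label{eq:Hubbard}
H=-t\sum_{\langle ij\rangle,\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+\text{H.c.}\big)+U\sum_i n_{i\uparrow}n_{i\downarrow}
\end{equation}
and have reached its antiferromagnetic (AF) regime in two and three dimensions \cite{Mazurenko17,Shao24}. Since the lattice is loaded almost adiabatically, measurements are naturally compared with theory at given entropy $s$ per particle ($k_{\text{B}}=1$). One of the most accessible observables is the double occupancy $D$. Its rise on cooling, known as the Pomeranchuk effect \cite{Werner05,Gorelik10}, has been observed in a homogeneous gas \cite{Wang25}.

Gorelik {\it et al.}\ \cite{Gorelik12} compared quantum Monte Carlo, Bethe ansatz, and dynamical mean-field results at half filling and $U/(\sqrt Z t)\approx6$. They found a minimum of $D(s)$ at $s\approx\ln2$ in every dimension studied, and a linear onset of next-nearest-neighbor (NNN) spin correlations below this entropy. They also proposed that Takahashi's ground-state relation between $D$ and the nearest-neighbor (NN) spin correlation \cite{Takahashi77} carries over to finite entropy. The underlying competition of spin and charge excitations has been analyzed with series and effective models \cite{DeLeo11,Campo12,Sciolla13}, and the numerical picture has since been much refined \cite{Khatami16,Song24,Lu26}.

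Rigorous results concern other aspects. Ueltschi proved analyticity of the free energy for small $\beta t^2/U$ \cite{Ueltschi99}. Miyao showed that, at fixed $d$ and with $\beta t^2/U$ bounded below, the Hubbard and Heisenberg free energies differ by $O(U^{-3})$, and deduced that $D$ is of order $U^{-2}$ \cite{Miyao26}. Mishra and Senthilkumar have given proofs of N\'eel order at large $U/t$ \cite{Mishra26}. These results do not locate the minimum, whose position turns out to be decided by terms of order $(t/U)^4$ in $D$.

Two questions thus arise: (i) Does the minimum stay near $\ln2$ in all dimensions at once, when $U$ is measured in units of $\sqrt Zt$? (ii) Where exactly is it, and which of its features depend on the lattice? We answer both, to our knowledge for the first time with proofs.

We first establish the finite-entropy Takahashi relation down to $T=0$, with an error independent of $d$. This answers (i). We then combine it with a convergent expansion about the atomic limit to answer (ii). Finally, the same expansion gives the maximum of the kinetic energy and the onset of spin correlations at any fixed distance.

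%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\myparagraph{Double occupancy in the Heisenberg regime.}
Let $\Lambda$ be a finite bipartite graph with $N$ sites, each having $Z$ neighbors. We use the grand-canonical Gibbs state at chemical potential $U/2$, whose mean filling is one by particle-hole symmetry. By $T=0$ we mean the limit $\beta=1/T\to\infty$. Set
\[
\tau=t/U,\qquad \epsilon=\sqrt Z\,\tau,\qquad \eta=\epsilon\sqrt{\ln(1/\epsilon)},\qquad \delta=\ln2-s .
\]
Including the chemical potential and a constant,
\begin{equation}\label{eq:H}
H/U=\tfrac12Q-\epsilon K,\qquad Q=\sum_iq_i,\qquad q_i=(n_i-1)^2,\qquad K=\sum_{ij\sigma}a_{ij}c^\dagger_{i\sigma}c_{j\sigma},
\end{equation}
where $a$ is the adjacency matrix divided by $\sqrt Z$. At mean filling one, $D=\av{Q}/(2N)$.

Let $g$ be the bond average of $-\av{\sdot}$, where $\boldsymbol{\sigma}_i$ is twice the spin at site $i$. For $s\le\ln2$, let $\gH(s)$ be the largest $g$ among spin-$\frac12$ states on $\Lambda$ with entropy at least $Ns$. By the Gibbs variational principle, this is the value of $g$ in the Heisenberg antiferromagnet at entropy $s$. Positive constants $C$ and $c$ may change from line to line. They never depend on $N$, so all estimates persist in the thermodynamic limit.

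\statement{Theorem 1}
{\it There are absolute constants $C$ and $\epsilon_0$ such that the following holds for $\epsilon\le\epsilon_0$, on every hypercubic torus of even side $\ge4$ and any dimension $d\ge1$. At all temperatures $T\ge0$ with $s\le\ln2$,
\begin{equation}\label{eq:Takahashi}
D=\frac{Zt^2}{2U^2}\big[1+\gH(s)+O(\eta)\big],\qquad g=\gH(s)+O(\eta),
\end{equation}
with errors at most $C\eta$. Every global minimum of $D$ over $0\le T\le\infty$ has entropy
\begin{equation}\label{eq:window}
\ln2-C\eta\le s^*\le\ln2+C\eta^2 .
\end{equation}
On any other $\Lambda$, the same holds with $C$ and $\epsilon_0$ depending only on $Z$.}

\smallskip
The hopping term has norm of order $Zt$ per site, so estimates by operator norms would require $Zt\ll U$ at least. The Pauli principle allows us to replace $Z$ by $\sqrt Z$. The proof has four steps.

{\it Step 1: Spin entropy.}
The function $\gH$ is nonincreasing, and it is concave because entropy is concave. The N\'eel state gives $\gH(0)\ge1$. By K\"onig's theorem, the bonds of $\Lambda$ split into $Z$ perfect matchings. On each matching, subadditivity shows that the two-spin states have mean relative entropy at most $2\delta$ with respect to the maximally mixed state. Since $\sdot$ has spectrum $\{-3,1\}$, Pinsker's inequality gives $|g|\le4\sqrt\delta$. Together with concavity, this yields, for $0\le s\le\ln2$ and $\Delta\ge0$,
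\begin{equation}\label{eq:gH}
\delta/\ln2\le\gH(s)\le4\sqrt\delta,\qquad \gH(s-\Delta)\le\gH(s)+4\sqrt\Delta .
\end{equation}

Now consider any fermionic state of mean filling one, with its own $s$, $D$, and $g$. Put $w=(1+g)/2\in[0,2]$, $\wH=(1+\gH)/2$, and $\Phi=D\ln(2/D)\ge D$. Write each site space as $\mathbb C^2\otimes\mathbb C^2$, where the first factor records $q_i$ and the second is the spin if $q_i=0$. The entropy per site of the first factors is at most the binary entropy of $2D$, hence at most $2\Phi$. Tracing them out leaves a spin state of entropy at least $N(s-2\Phi)$, and changes each bond correlation by at most $3\av{q_i+q_j}$. Therefore
\begin{equation}\label{eq:entropy}
s\le\ln2+2\Phi,\qquad g\le\gH(s-2\Phi)+12D .
\end{equation}

{\it Step 2: Charge fluctuations.}
Split $c_{i\sigma}=f_{i\sigma}+h^\dagger_{i\sigma}$, where $f_{i\sigma}=c_{i\sigma}n_{i\bar\sigma}$ removes a doublon and $h^\dagger_{i\sigma}=c_{i\sigma}(1-n_{i\bar\sigma})$ creates a hole. With $F_{i\sigma}=\sum_ja_{ij}f_{j\sigma}$ and $G_{i\sigma}=\sum_ja_{ij}h_{j\sigma}$, we have $K=K_0+P+P^\dagger$, where
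\[
K_0=\sum_{i\sigma}\big(f^\dagger_{i\sigma}F_{i\sigma}-h^\dagger_{i\sigma}G_{i\sigma}\big),\qquad
P=\sum_iP_i,\qquad P_i=\sum_\sigma f^\dagger_{i\sigma}G^\dagger_{i\sigma}.
\]
Note that $[Q/2,P]=P$. The operators $f,h$ and their adjoints anticommute on different sites, and $\{f_{j\sigma},f^\dagger_{j\sigma}\}\le1$. Hence $\|\sum_jv_jf_{j\sigma}\|\le1$ for every unit vector $v$. In particular $\|F_{i\sigma}\|\le1$, and the matrix $\gamma_{jk}=\av{f^\dagger_{j\sigma}f_{k\sigma}}$ obeys $0\le\gamma\le1$ and $\Tr\gamma=ND$. The same holds for $h$ and $G$.

On the torus, a uniformly chosen eigenvalue $\alpha$ of $a$ is a sum of $d$ independent centered terms $\sqrt{2/d}\,\cos k_\mu$. Hoeffding's lemma gives $\mathbb E\,e^{\lambda\alpha}\le e^{\lambda^2}$. Averaging over a Gaussian $\lambda$ of variance $1/4$ gives $\Tr e^{a^2/8}\le\sqrt2N$. By Jensen's inequality,
\[
\frac{\Tr a^2\gamma}{8ND}\le\ln\frac{\Tr\gamma\,e^{a^2/8}}{ND}\le\ln\frac{\sqrt2}{D}.
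\]
Thus, for each $\sigma$,
\begin{equation}\label{eq:Pauli}
\sum_i\av{F^\dagger_{i\sigma}F_{i\sigma}}\le8N\Phi,\qquad \sum_i\av{G^\dagger_{i\sigma}G_{i\sigma}}\le8N\Phi .
\end{equation}
This is the only use of the hypercubic structure. On other graphs, $\|a\|^2\le Z$ gives (\ref{eq:Pauli}) with $Z$ in place of $8$.

Omitting the common site index on the right,
\[
P_i^\dagger P_i=\sum_{\sigma\sigma'}f_\sigma f^\dagger_{\sigma'}\big(\{G_\sigma,G^\dagger_{\sigma'}\}-G^\dagger_{\sigma'}G_\sigma\big).
\]
The anticommutator part is the average over neighbors $j$ of
\[
\tfrac12\big[(1-q_i)(1-q_j)-\sdot\big]+(1-q_i)\,h^\dagger_{j\uparrow}h_{j\uparrow},
\]
whose first term is twice the singlet projector. The other part is controlled by (\ref{eq:Pauli}) and the Cauchy-Schwarz inequality. Hence $\sum_i\av{P_i^\dagger P_i}=N[w+O(\Phi)]$. Since $P_i=n_{i\uparrow}n_{i\downarrow}P_i$, Cauchy-Schwarz gives
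\begin{equation}\label{eq:CS}
|\av P|\le N\sqrt D\,\big(\sqrt w+C\sqrt\Phi\big),\qquad |\av{K_0}|\le CN\sqrt{D\Phi}.
\end{equation}

We also need the commutator estimates
\begin{equation}\label{eq:comm}
\av{[P^\dagger,P]}=N[w+O(\Phi)],\qquad |\av{[K_0,P]}|\le CN\sqrt\Phi .
\end{equation}
Both follow from the identity $[AB,XY]=A\{B,X\}Y-AX\{B,Y\}+\{A,X\}YB-X\{A,Y\}B$. It gives
\[
[P^\dagger,P]=\sum_{i\sigma\sigma'}\Big(G_{\sigma'}\{f_{\sigma'},f^\dagger_\sigma\}G^\dagger_\sigma
-G_{\sigma'}F^\dagger_\sigma\{f_{\sigma'},h^\dagger_\sigma\}
+\{h_{\sigma'},f^\dagger_\sigma\}G^\dagger_\sigma F_{\sigma'}
-F^\dagger_\sigma\{h_{\sigma'},h^\dagger_\sigma\}F_{\sigma'}\Big),
\]
where all operators carry the index $i$. The on-site anticommutators are bounded and commute with $F_i$, $G_i$, and their adjoints. We treat the terms in turn.
\begin{itemize}
\item The first sums to $\sum_i(P_i^\dagger P_i+n_{i\uparrow}n_{i\downarrow}\sum_\sigma G_\sigma G_\sigma^\dagger)$, with expectation $N[w+O(\Phi)]$.
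\item In the second, write $GF^\dagger=\{G,F^\dagger\}-F^\dagger G$. The on-site factor $\{f,h^\dagger\}=h^\dagger f$ acts within the subspace $q_i=1$, so the part with $\{G,F^\dagger\}$ contributes $O(ND)$. The part with $F^\dagger G$ contributes $O(N\Phi)$ by (\ref{eq:Pauli}).
\item The last two contribute $O(N\Phi)$ by (\ref{eq:Pauli}).
\end{itemize}
For $[K_0,P]$, take $AB=f_k^\dagger f_l$ or $h_k^\dagger h_l$, and $XY=f_i^\dagger h_j^\dagger$. In each term, the anticommutator identifies two sites, and the remaining two operators sum to operators of type $F$, $G$, $F^\dagger$, or $G^\dagger$. We obtain $O(1)$ bounded products per site. Each either begins with $F^\dagger$ or $G^\dagger$, or ends with $F$ or $G$. Cauchy-Schwarz and (\ref{eq:Pauli}) complete the proof of (\ref{eq:comm}).

{\it Step 3: Energy bounds.}
Let $\cE=\av H/(NU)$. By (\ref{eq:CS}), every state of mean filling one obeys
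\begin{equation}\label{eq:lower}
\cE\ge D-2\epsilon\sqrt{Dw}-C\epsilon\sqrt{D\Phi}\ge-\epsilon^2w-C\epsilon\sqrt{D\Phi}.
\end{equation}
For an upper bound, place a spin state attaining $\gH(s)$ in the singly occupied subspace. Apply the usual strong-coupling rotation $e^{\lambda(P-P^\dagger)}$ \cite{MacDonald88}, which preserves entropy and particle number. With $\kappa=\av{P+P^\dagger}/N$,
\[
\frac{dD}{d\lambda}=\kappa,\qquad \frac{d\kappa}{d\lambda}=\frac2N\av{[P^\dagger,P]},\qquad D(0)=\kappa(0)=0 .
\]
Equation (\ref{eq:CS}) gives $|\kappa|\le C\sqrt D$, so $D=O(\lambda^2)$. The terms of $P$ that touch a given bond have a sum of norm $O(1)$, because $\|F\|,\|G\|\le1$. Hence $|dg/d\lambda|\le C$. Equation (\ref{eq:comm}) now gives $\kappa=2\lambda\wH+O(\lambda^2)$ and $D=\lambda^2\wH+O(\lambda^3)$. At $\lambda=\epsilon$, the trial state therefore has
\begin{equation}\label{eq:upper}
\cE\le-\epsilon^2\wH(s)+C\epsilon^2\eta .
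\end{equation}

{\it Step 4: The Gibbs state.}
A Gibbs state minimizes the energy among all states of at least its own entropy. If $s\le\ln2$, it therefore obeys (\ref{eq:upper}), and $\cE<0$ for small $\epsilon$. The first inequality in (\ref{eq:lower}) then forces $D=O(\epsilon^2)$, so $\Phi=O(\eta^2)$. Comparing (\ref{eq:lower}) with (\ref{eq:upper}) gives $w\ge\wH-C\eta$, while (\ref{eq:gH}) and (\ref{eq:entropy}) give $w\le\wH+C\eta$. Thus $w=\wH+O(\eta)$ and $\cE=-\epsilon^2[\wH+O(\eta)]$.

Stationarity, $\av{[H,P]}=0$, reads $\av P=\epsilon\av{[P^\dagger+K_0,P]}$. By (\ref{eq:comm}), this equals $N\epsilon[\wH+O(\eta)]$. Consequently
\[
D=\cE+\epsilon\av K/N=\epsilon^2[\wH+O(\eta)],
\]
which proves (\ref{eq:Takahashi}).

At $T=0$ we may use the trial state with $s=0$. The same bounds give $D=O(\epsilon^2)$ and $g\ge1-C\eta$, and then (\ref{eq:gH}) and (\ref{eq:entropy}) force $s<\ln2$. Since $s=\ln4$ at $T=\infty$, some temperature has $s=\ln2$. It follows from (\ref{eq:Takahashi}) that $\min D\le\epsilon^2(1+C\eta)/2$. A minimizer with $s\le\ln2$ thus has $\delta/\ln2\le\gH\le C\eta$. Every minimizer also has $s\le\ln2+C\eta^2$ by (\ref{eq:entropy}). This proves (\ref{eq:window}). \hfill$\square$

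%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\myparagraph{Position and shape of the minimum.}
From here on, $Z$ is fixed and constants may depend on it, but not otherwise on $\Lambda$. Put
\[
x=\beta U/2,\qquad y=\beta t=2\tau x,\qquad L=\ln\frac1{6Z\tau^4}.
\]

\statement{Theorem 2}
{\it For sufficiently small $\tau$, $D$ has exactly one global minimum on $0\le T\le\infty$. It is the only stationary point with $Ct^2/U\le T<\infty$, and it satisfies
\begin{align}
x^*&=U/(2T^*)=L+O(\tau^2L^2),\label{eq:xstar}\\
s^*&=\ln2-3Z\tau^4\,(L^2-2L-2)+O(\tau^6L^3),\label{eq:sstar}\\
D^*&=\tfrac12Z\tau^2+3Z\tau^4L+O(\tau^4).\label{eq:Dstar}
\end{align}
As $\tau\to0$, uniformly for bounded $u=x-x^*$,
\begin{equation}\label{eq:shape}
\frac{D-D^*}{3Z\tau^4}\to e^{-u}-1+u,\qquad \frac{s-s^*}{6Z\tau^4L}\to e^{-u}-1-u .
\end{equation}}

Let $k_b=\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+\text{H.c.})$ for a bond $b=\langle ij\rangle$, and define
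\[
p(x,y)=\frac1N\ln\Tr\exp\Big(-xQ+y\sum_bk_b\Big),\qquad p_0(x)=\ln(2+2e^{-x}),\qquad \Gamma_{ij}=\av{\sdot}.
\]
Convergence of the expansion in $y$ for small $\beta t^2/U$ is due to Ueltschi \cite{Ueltschi99}. We need bounds on a complex domain that grows with $x$, and so we give a direct proof.

\statement{Lemma}
{\it There are $c$ and $C$ such that, for every $x_0\ge0$, the functions $p-p_0$ and $\Gamma_{ij}$ ($i\ne j$) are analytic, even in $y$, and bounded by $C$ on the complex domain $|x-x_0|\le(1+x_0)/4$, $|y|^2\le c(1+x_0)$.}

\smallskip
{\it Proof.}
Let $z_0=2+2e^{-x}$. If $x_0\le3$, then $|\operatorname{Im}x|\le1$; otherwise $\operatorname{Re}x\ge2$. In both cases $|z_0|\ge1$. For a bond set $X$ with site set $V$, give each bond its own complex parameter $|y_b|\le R=\sqrt{1+x_0}$, and put
\[
z_X=z_0^{-|V|}\Tr_Ve^{-M},\qquad M=x\sum_{i\in V}q_i-\sum_{b\in X}y_bk_b .
\]
The Hermitian part of $M$ is at least $-C|X|$. For $x_0\le3$ this follows from $\operatorname{Re}x\ge-1/4$ and $\|k_b\|=2$. For $x_0>3$ we have $\operatorname{Re}x\ge R^2/2$. The operator $k_b$ has no matrix elements between states in which both sites are singly occupied, so in any state
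\[
R\,|\av{k_b}|\le4R\,\av{q_i+q_j}^{1/2}\le\frac{\operatorname{Re}x}{Z}\av{q_i+q_j}+8Z .
\]
Summing over $b$ proves the claim. Hence $\|e^{-M}\|\le e^{C|X|}$ and $|z_X|\le e^{C|X|}$.

Define the standard inclusion-exclusion weights $W_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}z_Y$. They factorize over the connected components of $X$, and they sum to the full partition function divided by $z_0^N$. Each $W_X$ vanishes if any $y_b$ with $b\in X$ vanishes. Setting all $y_b=y$, the Schwarz lemma gives $|W_X|\le(C|y|/R)^{|X|}$.

At most $C^n$ connected sets of $n$ bonds touch a given site. For small $c$, the sum of $|W_X|e^{|V|}$ over connected sets touching any given site is therefore at most one. Under this condition, the Koteck\'y-Preiss theorem \cite{KP86} states that the logarithm of the polymer partition function is an absolutely convergent sum over clusters, and that the clusters touching one site contribute at most one in absolute value. This proves the assertion for $p-p_0$.

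For $\Gamma_{ij}$, insert $1+\zeta\,\sdot$ in the trace and treat it as one more bond joining $i$ and $j$. The same argument applies for $|\zeta|\le c$. Only clusters touching $i$ depend on $\zeta$, so Cauchy's estimate bounds the $\zeta$ derivative at zero, which is $\Gamma_{ij}$. Evenness follows from $c_{i\sigma}\to-c_{i\sigma}$ on one sublattice. \hfill$\square$

\smallskip
{\it Proof of Theorem 2.}
Write $p=p_0+y^2p_2+y^4p_4+\mathcal R$. Series of this kind are well known \cite{Kubo80,tenHaaf95}; we derive the parts that we need. The two-site partition function is
\[
3+3e^{-2x}+8e^{-x}\cosh y+2e^{-x}\cosh\sqrt{x^2+4y^2},
\]
which gives
\begin{equation}\label{eq:p2}
p_2=\frac{Z\,\psi(x)}{4x},\qquad \psi(x)=\tanh\frac x2+\frac x2\operatorname{sech}^2\frac x2 .
\end{equation}

By the linked-cluster expansion, $Np_4$ is a combination of $O(N)$ Taylor coefficients of $\ln z_Y$, for connected graphs $Y$ with at most four bonds. On such a graph, write the trace as a sum of resolvent integrals around the unperturbed levels $Q=m$. At each order in $y$, level $m$ contributes $e^{-mx}$ times a polynomial in $1/x$. The $m=0$ contribution is $\Tr e^{-\beta H_{\text{eff}}}$, where finite-dimensional degenerate perturbation theory gives an effective spin Hamiltonian that is analytic and even in $\tau$ \cite{Takahashi77,MacDonald88}:
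\begin{equation}\label{eq:Heff}
H_{\text{eff}}/U=\tau^2\sum_{\langle ij\rangle\in Y}(\sdot-1)+O(\tau^4).
\end{equation}
The bond sum has variance $3|Y|$ in the maximally mixed state. The $\tau^4$ coefficient of $\ln\Tr e^{-\beta H_{\text{eff}}}$ is therefore $6|Y|x^2+\text{const}\times x$. The first term is additive over bonds, so for $x\ge1$
\begin{equation}\label{eq:p4}
p_4=\frac{3Z}{16x^2}+\frac B{x^3}+O(e^{-x}),\qquad |B|\le C .
\end{equation}
The error bound also holds for $x$ derivatives.

Fix $x_1=c_1/\tau^2$ with a small constant $c_1$. For $1\le x\le x_1$ and $y=2\tau x$, the Lemma and Cauchy's estimates give $\mathcal R=O(y^6/x^3)$. This bound persists under any fixed number of operations $x\partial_x$ and $y\partial_y$. Now
\[
D=-\tfrac12\partial_xp,\qquad s=p-x\partial_xp-y\partial_yp .
\]
Terms homogeneous of degree one in $(x,y)$, including $By^4/x^3$, drop out of $s$. With $\theta=\tau^2x^2+\tau^4x^4$, we obtain
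\begin{align}
D&=\frac1{2(e^x+1)}+\tfrac12Z\tau^2+3Z\tau^4x+24B\tau^4+O(\theta e^{-x}+\tau^6x^2),\label{eq:D}\\
s&=\ln2+\ln(1+e^{-x})+\frac x{e^x+1}-3Z\tau^4x^2+O(x\theta e^{-x}+\tau^6x^3).\label{eq:s}
\end{align}
At fixed $\tau$ we have $d/dx=\partial_x+x^{-1}y\partial_y$. Each such derivative preserves the form of the first error term and lowers the power of $x$ in the second by one. In particular,
\begin{equation}\label{eq:Dprime}
\frac{dD}{dx}=-\frac{e^{-x}}{2(1+e^{-x})^2}+3Z\tau^4+O(\theta e^{-x}+\tau^6x).
\end{equation}

For $0\le x\le1$, the Lemma shows that $dD/dx$ equals the first term of (\ref{eq:Dprime}) up to $O(\tau^2)$, so it is negative. For $1\le x\le\tau^{-1/2}$ we have $\theta=O(\tau)$, and the first error is negligible against the first term. For $x\ge\tau^{-1/2}$, both are $o(\tau^4)$. If $c_1$ is small, the second error is at most half of $3Z\tau^4$ throughout.

Thus $dD/dx>0$ at $x_1$, and every zero in $[0,x_1]$ has $x=L+O(1)$. In that window,
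\[
d^2D/dx^2=\tfrac12e^{-x}+O(\tau^6L^2)>0 .
\]
There is therefore exactly one zero, and it satisfies $e^{-x}=6Z\tau^4[1+O(\tau^2L^2)]$. This gives (\ref{eq:xstar}). Substitution into (\ref{eq:D}) and (\ref{eq:s}) gives (\ref{eq:sstar})--(\ref{eq:shape}).

It remains to exclude $x>x_1$, where the expansion gives no control and long-range order may be present. For small $c_1$, Eq.~(\ref{eq:s}) gives $\delta(x_1)\ge\delta_0\equiv Zc_1^2$. Since $s$ decreases on cooling, Theorem 1 and (\ref{eq:gH}) imply
\[
D\ge\tfrac12Z\tau^2\,(1+\delta_0/\ln2-C\eta)>D^*\qquad\text{for all }x_1\le x\le\infty .
\]
This completes the proof. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\myparagraph{Role of the coordination number.}
The minimum lies strictly below $\ln2$, because the spin entropy already lost at $T^*$ exceeds the remaining charge entropy by a factor of about $L/2$. To the orders shown, the lattice enters only through $Z$. The square and diamond lattices, for example, share the same $T^*$ and $s^*$. Since $T^*$ is much larger than the exchange $4t^2/U$, the minimum at fixed $Z$ is unrelated to the N\'eel transition.

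In terms of the rescaled coupling, $L=\ln[Z/(6\epsilon^4)]$. Equations (\ref{eq:D}) and (\ref{eq:s}) give, as $\epsilon\to0$,
\begin{equation}
\frac{T^*}{\sqrt Zt}\simeq\frac1{2\epsilon L},\qquad \frac{d^2D}{ds^2}\Big|_{s^*}\simeq\frac Z{48\,\epsilon^4L^2}.
\end{equation}
At equal small $\epsilon$, lowering the dimension thus raises the rescaled temperature of the minimum and reduces its curvature. Both trends were seen in Ref.~\cite{Gorelik12}, where the first was noted as unexpected. For the cubic lattice at $U/t=15$, the leading term of (\ref{eq:sstar}) is $s^*\approx0.68$. This number is only indicative, since $Z\tau^2L^2\approx1.4$ is not small there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\myparagraph{Kinetic energy and onset of spin correlations.}
The other two signatures proposed in Ref.~\cite{Gorelik12} also have exact asymptotic forms.

\statement{Theorem 3}
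{\it Let $\tau$ be sufficiently small.

(a) The kinetic energy has a local maximum at entropy
\begin{equation}\label{eq:sK}
s_K=\ln2+3\tau^2\,\frac{x_K+1}{x_K-2}+O(\tau^4L^2),
\end{equation}
where $x_K$ is the larger root of $(x-2)e^{-x}=3\tau^2$.

(b) Let $i$ and $j$ have graph distance $r\ge1$ and be joined by $\nu_{ij}$ shortest paths. For $s\ge s^*$, $|\Gamma_{ij}|\le C(\tau^2L)^r$. For $\ln2-\delta_0\le s\le s^*$,
\begin{equation}\label{eq:onset}
\av{\sdot}=3(-1)^r\nu_{ij}\Big(\frac{4\delta}{3Z}\Big)^{r/2}\Big[1+O\Big(\sqrt\delta+\frac{\tau^2}{\sqrt\delta}\Big)\Big].
\end{equation}
Here $\tau^2/\sqrt\delta=O(1/L)$, and the constants may also depend on $r$.}

\smallskip
{\it Proof.}
(a) The kinetic energy per site is $E_{\text{kin}}=-t\,\partial_yp$. From (\ref{eq:p2}) and (\ref{eq:p4}),
\[
-\frac U{Zt^2}\frac{dE_{\text{kin}}}{dx}=\psi'(x)+6\tau^2+O(\tau^2x^3e^{-x}+\tau^4x),\qquad
\psi'(x)=-2(x-2)e^{-x}\big[1+O(e^{-x})\big]
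\]
for large $x\le x_1$. The right side of the first equation changes from negative to positive within $O(\tau^2L^2)$ of $x_K$. Hence $E_{\text{kin}}$ has a local maximum there, and (\ref{eq:s}) gives (\ref{eq:sK}).

(b) For $0\le n<r$, the bonds joining sites at distances $n$ and $n+1$ from $i$ form a cut separating $i$ from $j$. These $r$ cuts are disjoint. Reversing the sign of the hopping on one cut is a gauge transformation that leaves $\sdot$ unchanged. Removing the cut makes $\Gamma_{ij}$ vanish, by factorization and spin-rotation symmetry. The expansion of $\Gamma_{ij}$ therefore starts at order $y^{2r}$. The Lemma gives
\[
|\Gamma_{ij}|\le C\big[y^2/(1+x)\big]^r\le C(x\tau^2)^r\qquad(x\le x_1),
\]
which proves the first claim. For $1\le x\le x_1$, it also bounds the sum of all higher orders by $C(x\tau^2)^{r+1}$.

The term of order $y^{2r}$ involves finitely many clusters and is evaluated as $p_4$ was. The levels $m\ge1$ contribute $O(y^{2r}e^{-x})$. The level $m=0$ gives the thermal average, with Hamiltonian (\ref{eq:Heff}), of an effective observable $\sdot+O(\tau^2)$ that is even in $\tau$. Its $\tau^{2r}$ coefficient is a polynomial in $x$ of degree at most $r$. The top coefficient is that of the Heisenberg model with weight $\exp(-2x\tau^2\sum\boldsymbol{\sigma}_k\cdot\boldsymbol{\sigma}_l)$.

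At order $r$ of the Heisenberg series, only shortest paths from $i$ to $j$ contribute. Each site of such a path carries exactly two Pauli matrices, so each of the $r!$ orderings of its bonds has normalized trace $3$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}=3\nu_{ij}(-2x\tau^2)^r\big[1+O(1/x+x\tau^2)\big].
\end{equation}
For $x^*\le x\le x_1$, we have $(1+\theta)e^{-x}=O(\tau^4)$. Equation (\ref{eq:s}) then becomes $\delta=3Z\tau^4x^2[1+O(1/x+x\tau^2)]$. Eliminating $x$ gives (\ref{eq:onset}). \hfill$\square$

\smallskip
The maximum of the kinetic energy, reported in Ref.~\cite{Gorelik12} for $d\ge3$, therefore also exists in $d=1$ and $d=2$ once $U$ is large enough. It brackets $\ln2$ together with the minimum of $D$: $s^*<\ln2<s_K$.

For NNN sites, $\nu_{ij}=1$ on the chain, and $\nu_{ij}=2$ across a plaquette diagonal in $d\ge2$. Equation (\ref{eq:onset}) gives
\begin{equation}\label{eq:slope}
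\lim_{s\uparrow\ln2}\;\lim_{U/t\to\infty}\frac{\av{\sdot}_{\text{NNN}}}{\ln2-s}
=\begin{cases}2,&d=1,\\ 4/d,&d\ge2.\end{cases}
\end{equation}
A mean-field product state with staggered magnetization $m$ has $\delta\simeq m^2/2$ and NNN correlation $m^2$, so its slope is also $2$. This accounts for the pattern found in Ref.~\cite{Gorelik12}, where the curves for $d=1$ and $d=2$ coincide and lie near the mean-field result, with $d=3$ somewhat lower. It also shows that the coincidence is special to low dimensions. The linear law is universal, but its initial slope tends to zero as $d$ grows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\myparagraph{Conclusion.}
At strong coupling, the global minimum of the double occupancy lies near $s=\ln2$ uniformly in the dimension, and below this entropy $D$ measures the Heisenberg bond correlation at the same entropy. At fixed coordination number, the minimum is unique, and its position and shape are given by (\ref{eq:xstar})--(\ref{eq:shape}). The NNN correlation then provides an entropy gauge, Eq.~(\ref{eq:slope}), whose slope needs no calibration of $t$ or $U$.

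These results concern the homogeneous half-filled model. We have not evaluated the constants, so the theorems do not certify a particular experimental value of $U/t$. Two further points remain open. Below $T\sim t^2/U$, we have shown that $D(s)$ is monotonic only up to the error in (\ref{eq:Takahashi}). Also, (\ref{eq:sstar}) is proved at fixed $Z$; its crossover to the mean-field kink as $Z\to\infty$ at fixed $\epsilon$ is constrained only by (\ref{eq:window}).

\end{document}
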